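\documentclass[11pt]{article}

\usepackage[a4paper,textwidth=15cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\DA}{\overline{D(A)}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of viability for nonlinear accretive evolutions with Carath\'eodory forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(t)\subset\DA$ be closed sets, where $A$ is an $m$-accretive operator in
an arbitrary real Banach space. We give a short proof of Bothe's existence
theorem for mild solutions of
\[
 u'(t)+Au(t)\ni f(t,u(t)),\qquad u(t)\in K(t),
\]
with a subtangential Carath\'eodory forcing of linear growth. All cases of the
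theorem are covered: well-posedness under a local Lipschitz or one-sided
Lipschitz condition, and viability under each of three compactness conditions.
The proof shows that the Picard operator, acting on right-continuous selections
of $K$, has approximate fixed points. They are pieced together from countably
many selections by means of Lebesgue's differentiation theorem. No
Scorza--Dragoni theorem or measurable selection theorem is needed, and the
problem is not transferred to a bounded tube or to a separable subspace.

\smallskip\noindent
\textbf{Mathematics Subject Classification (2020).}
Primary 47J35; Secondary 34G25, 47H20.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $J=[0,a]$, let $X$ be a real Banach space, and consider an $m$-accretive
operator $A$ in $X$ together with closed sets $K(t)$, $t\in J$. Mild solutions
stay in $\DA$, so we replace $K(t)$ by $K(t)\cap\DA$ once and for all. For a
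forcing $f$ defined on the graph $G:=\{(t,x):t\in J,\ x\in K(t)\}$ and for
$(t_0,x_0)\in G$ with $t_0<a$, the problem is to solve
\begin{equation}\label{ivp}
 u'(t)+Au(t)\ni f(t,u(t)),\qquad u(t)\in K(t)\ \text{ on }[t_0,a],\qquad
 u(t_0)=x_0 .
\end{equation}

Bothe \cite[Corollary~8.9]{Bo26} proved an existence theorem for \eqref{ivp} in
which $f$ is only measurable in time and $X$ need not be separable. Under linear
growth and subtangential conditions, it gives well-posedness for locally
Lipschitz $f$ and, if $X^*$ is uniformly convex, for locally one-sided Lipschitz
$f$. It also gives existence under three different compactness conditions. We
reprove the whole result as Theorem~\ref{main}, under slightly weaker hypotheses.

The proof in \cite{Bo26}, the only one known to us, first passes to a bounded
tube. It then transfers the problem to a separable resolvent-invariant subspace,
using Michael's selection theorem and a separate construction for each of two
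measurability assumptions. There a Scorza--Dragoni theorem on graphs and the von
Neumann--Aumann selection theorem produce approximate solutions, each of which
carries a regularity set, a selector on that set, an auxiliary path, and lagged
nodes.

Here an approximate solution is a single right-continuous selection $p$ of $K$
that is uniformly close to the mild solution driven by $f(\cdot,p(\cdot))$
(Theorem~\ref{approx}). The idea is as follows. A step starting at $(s,x)\in G$
does not need a selection passing through $(s,x)$. It is enough that $p(s)$ be
close to $x$ and that $s$ be a Lebesgue point of $f(\cdot,p(\cdot))$. Countably
many selections therefore serve all steps, and their non-Lebesgue points form a
single null set. Since $p(t)\in K(t)$ at every time, the passage to the limit
needs only the closedness of $K(t)$ and dominated convergence. In the Lipschitz
cases, one convergence argument gives global existence, uniqueness, and
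continuous dependence together.

\medskip\noindent
\textit{Viability and approximate solutions.}
Subtangential conditions go back to Nagumo \cite{Nagumo}. A separate condition
on a null set of times appears in \cite{Bo92}. For accretive $A$, see \cite{Bo96}
for moving sets and continuous forcing, and \cite{CV,Bo03} for Carath\'eodory
forcing. Lemma~\ref{chain} is a form of the usual maximal-extension argument of
this theory; compare \cite{BB} and \cite[Lemma~5.1]{Bo26}. The use of Lebesgue
points, with the bad times enclosed in a small open set, is familiar from the
separable theory \cite{CV,CNV}; for evolution inclusions on graphs see
\cite{NPV}. Our lower semicontinuous majorant plays the role of the local
majorant of \cite[Proposition~1]{Bo03}. The measure-of-noncompactness case is
derived in \cite{Bo26} from an estimate of \cite{Bo98}. We replace that estimate
by a direct weak-convergence argument under the same assumptions.

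\medskip\noindent
\textit{Selections and separability.}
Several ideas are taken from \cite[Sections~5--7]{Bo26}: subtangentiality makes
$K$ lower semicontinuous from the right; this yields right-continuous selections;
a countable closure process can preserve the distances to all sets $K(t)$; and
the forcing should be evaluated on $K(t)$ at the current time. The iteration in
Lemma~\ref{selection} is the classical one behind Michael's theorem
\cite{Michael}. We prove all of this in the form needed. No result of
\cite{Bo26} is used.

\section{Preliminaries}\label{s:prel}

We write $\int_s^t g$ for $\int_s^t g(r)\,dr$ and $\|\cdot\|_\infty$ for the
supremum norm, and we put $d(x,\emptyset)=\infty$. For bounded $B\subset X$, the
Hausdorff measure of noncompactness $\beta(B)$ is the infimum of all $r>0$ such
that finitely many balls of radius $r$ cover $B$. With the duality map
$\cF(y)=\{\xi\in X^*:\langle y,\xi\rangle=\|y\|^2=\|\xi\|^2\}$, let $(x,y)_+$ and
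$(x,y)_-$ be the maximum and the minimum of $\langle x,\xi\rangle$ over
$\xi\in\cF(y)$. If $X^*$ is uniformly convex, then $X$ and $X^*$ are reflexive,
and $\cF$ is single-valued and uniformly continuous on bounded sets.

\subsection{Mild solutions}

We use the following standard facts; see \cite{Barbu}. For $x\in\DA$ and
$w\in L^1([s,b];X)$, the problem $u'+Au\ni w$, $u(s)=x$, has exactly one mild
solution $u(\cdot;s,x,w)\in C([s,b];\DA)$. Its restrictions to subintervals are
again mild solutions. Mild solutions $u,\bar u$ with right-hand sides $w,\bar w$
satisfy, for $s\le t$,
\begin{align}
 \|u(t)-\bar u(t)\|&\le\|u(s)-\bar u(s)\|+\int_s^t\|w-\bar w\|,\label{contr}\\
 \|u(t)-\bar u(t)\|^2&\le\|u(s)-\bar u(s)\|^2
   +2\int_s^t(w-\bar w,u-\bar u)_+ .\label{square}
\end{align}
For a constant right-hand side $z$, the value $S_z(h)x:=u(s+h;s,x,z)$ does not
depend on $s$, and $S:=S_0$ is the semigroup generated by $-A$. It is called
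\emph{equicontinuous} if the orbits starting in any bounded subset of $\DA$ are
equicontinuous at each $h>0$.

A \emph{selection} is a map $p$ on an interval $[t_0,a]$ with $p(t)\in K(t)$ for
every $t$. We put
\[
 f_p(t):=f(t,p(t)).
\]
A \emph{solution} of \eqref{ivp} is a continuous selection $v$ such that $f_v$
is Bochner integrable and $v=u(\cdot;t_0,x_0,f_v)$.

\subsection{Facts from real analysis}

Three results from measure theory are quoted.
\begin{enumerate}
\item[(F1)] If $g:J\to X$ is Bochner integrable, then almost every $s$ is a
\emph{Lebesgue point} of $g$, by which we mean that
$h^{-1}\int_s^{s+h}\|g-g(s)\|\to0$ as $h\downarrow0$ \cite[Chapter~II]{DU}.
\item[(F2)] Every integrable $g:J\to[0,\infty)$ lies everywhere below an
integrable lower semicontinuous function $J\to[0,\infty]$
(Vitali--Carath\'eodory, \cite[Theorem~2.25]{Rudin}).
\item[(F3)] If all Borel sets have Lebesgue measurable preimages under
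$g:J\to X$, then $g$ is separably valued outside a null set, hence strongly
measurable \cite[451R]{Fremlin}.
\end{enumerate}
The last fact, also used in \cite{Bo26}, is trivial for separable $X$. It enters
only in Lemma~\ref{meas}. We also recall the Lindel\"of property of the
Sorgenfrey line.

\begin{lemma}\label{lindelof}
Let $E\subset\mathbb R$, and let $h_t>0$ for $t\in E$. Then countably many of the
intervals $[t,t+h_t)$, $t\in E$, cover $E$.
\end{lemma}

\begin{proof}
The union $V$ of the open intervals $(t,t+h_t)$ is the union of countably many of
them. Those with $t\in E\setminus V$ are pairwise disjoint, so $E\setminus V$ is
countable.
\end{proof}

\section{Subtangential conditions and measurability}\label{s:hyp}

Fix integrable functions $c,\psi:J\to[0,\infty)$ and a null set $N\subset[0,a)$.
The following hypotheses are assumed from Lemma~\ref{majorant} on.
\begin{enumerate}
\item[(H1)] The sets $K(t)\subset\DA$ are closed, and $G$ is \emph{closed from
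the left}: if $(t_n,x_n)\in G$, $t_n\nearrow t$ and $x_n\to x$, then $(t,x)\in G$.
\item[(H2)] The map $f:G\to X$ satisfies $\|f(t,x)\|\le c(t)(1+\|x\|)$ on $G$,
and $f(t,\cdot)$ is continuous on $K(t)$ for almost every $t$.
\item[(H3)] For every right-continuous selection $p$, the map $f_p$ is strongly
measurable.
\item[(H4)] Let $(t,x)\in G$ with $t<a$. If $t\notin N$, then
\begin{equation}\label{regular}
 \liminf_{h\downarrow0}\frac1h\,d\bigl(S_{f(t,x)}(h)x,K(t+h)\bigr)=0 .
\end{equation}
If $t\in N$, then at least one of the following holds:
\begin{align}
 &\liminf_{h\downarrow0}\frac1h\Bigl(d\bigl(S(h)x,K(t+h)\bigr)
    -(1+\|x\|)\int_t^{t+h}\psi\Bigr)^+=0,\label{exc1}\\
 &\liminf_{h\downarrow0}\frac1h\,d\bigl(S(h)x,K(t+h)\bigr)
    \le(1+\|x\|)\,\psi(t).\label{exc2}
\end{align}
\end{enumerate}

The hypotheses of \cite[Corollary~8.9]{Bo26} include (H1), (H2), and the stronger
form of (H4) without the factors $1+\|x\|$. In place of (H3), they require one of
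the conditions (G) and (C) below.

\begin{lemma}[The two measurability assumptions]\label{meas}
Each of the following implies \emph{(H3)}.
\begin{enumerate}
\item[\emph{(G)}] The set $G$ and the map $f$ are measurable for the product of
the Lebesgue $\sigma$-algebra of $J$ and the Borel $\sigma$-algebra of $X$.
\item[\emph{(C)}] The map $f$ extends to $F:J\times C\to X$, where
$C\supset K(J):=\bigcup_{t\in J}K(t)$, each $F(\cdot,x)$ is strongly measurable,
and $F(t,\cdot)$ is continuous for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a right-continuous selection on $[t_0,a]$. Divide this interval into
$n$ equal parts, and let $p_n(t)$ be the value of $p$ at the first grid point
$\ge t$. The step functions $p_n$ take values in $K(J)$ and converge pointwise to
$p$. Under (C), the strongly measurable maps $F(\cdot,p_n(\cdot))$ converge to
$f_p$ almost everywhere. Under (G), note that $p$ is Borel, so that
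$t\mapsto(t,p(t))$ is measurable into the product $\sigma$-algebra. Hence (F3)
applies to $f_p$.
\end{proof}

The next lemma deals with the linear growth and with both exceptional conditions.

\begin{lemma}[An integrable bound]\label{majorant}
For $(t_0,x_0)\in G$ with $t_0<a$ there is $\gamma\in L^1_+([t_0,a])$ with the
following property. If $(s,x)\in G$, $t_0\le s<a$, and
\begin{equation}\label{region}
 \|x-S(s-t_0)x_0\|\le1+\int_{t_0}^s\gamma,
\end{equation}
then
\begin{enumerate}
\item[\emph{(a)}] $\|f(t,y)\|\le\gamma(t)$ whenever $(t,y)\in G$, $t\ge s$ and
$\|y-x\|\le1$;
\item[\emph{(b)}] $d(S(t-s)x,K(t))<\int_s^t\gamma$ for some $t>s$ arbitrarily
close to $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), choose an integrable lower semicontinuous $m\ge1+c+\psi$. Put
\[
 R_0:=3+\max_{0\le h\le a}\|S(h)x_0\|,\qquad
 R(t):=R_0\exp\int_{t_0}^tm,\qquad \gamma:=mR .
\]
By \eqref{region}, $R(s)=R_0+\int_{t_0}^s\gamma\ge2+\|x\|$. Hence
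$\gamma\ge(2+\|x\|)m$ on $[s,a]$, which gives (a).

By \eqref{contr}, $\|S(h)x-S_{f(s,x)}(h)x\|\le hc(s)(1+\|x\|)$. In every case of
(H4) there is therefore a sequence $h\downarrow0$ along which
\[
 d(S(h)x,K(s+h))\le(1+\|x\|)
 \max\Bigl\{hc(s),\ \int_s^{s+h}\psi,\ h\psi(s)\Bigr\}+o(h).
\]
Since $m\ge1+c+\psi$ and $m$ is lower semicontinuous at $s$, the maximum is at
most $\int_s^{s+h}m-h/2$ for small $h$. This gives (b).
\end{proof}

\begin{remark}
With the factor $1+\|x\|$, the exceptional condition is necessary for viability,
even for unbounded tubes. Indeed, if a solution $v$ starts at $(t,x)$, then
$d(S(h)x,K(t+h))\le\int_t^{t+h}c\,(1+\|v\|)$ by \eqref{contr}, so \eqref{exc1}
holds with $\psi=2c$.
\end{remark}

\section{Continuation and right-continuous selections}\label{s:cont}

The following lemma is applied twice, first to construct selections and then to
construct approximate solutions.

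\begin{lemma}[Concatenation of steps]\label{chain}
Let $H\subset G$ be closed from the left, let $(t_0,x_0)\in H$, $t_0<b\le a$, and
$\phi,\rho\in L^1_+([t_0,b])$. Suppose that to each $(s,x)\in H$ with
\begin{equation}\label{reach}
 t_0\le s<b,\qquad \|x-S(s-t_0)x_0\|\le\int_{t_0}^s(\phi+\rho)
\end{equation}
there is assigned a \emph{step}, that is, a point $(t,y)\in H$ with $s<t\le b$
and a function $g\in L^1([s,t];X)$ such that
\[
 \|g\|\le\phi\ \text{ a.e.},\qquad \|y-u(t;s,x,g)\|\le\int_s^t\rho .
\]
Then there are a countable ordinal $\theta$, points $(t_i,x_i)\in H$ for
$0<i\le\theta$ with $t_\theta=b$, and $w\in L^1([t_0,b];X)$ with the following
properties. The intervals $[t_i,t_{i+1})$, $i<\theta$, partition $[t_0,b)$. The
step assigned to $(t_i,x_i)$ consists of $(t_{i+1},x_{i+1})$ and
$w|_{[t_i,t_{i+1})}$. Finally,
\begin{equation}\label{nodes}
 \|x_j-u(t_j;t_i,x_i,w)\|\le\int_{t_i}^{t_j}\rho
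 \qquad\text{for all }i\le j\le\theta .
\end{equation}
\end{lemma}

\begin{proof}
We define $(t_j,x_j)$ and $w|_{[t_0,t_j)}$ by recursion on the countable ordinal
$j$, keeping \eqref{nodes} and $\|w\|\le\phi$. We stop when $t_j=b$.

If $t_j<b$, then $(t_j,x_j)$ satisfies \eqref{reach}, by \eqref{nodes} with $i=0$
and \eqref{contr}. Its step defines $(t_{j+1},x_{j+1})$ and $w$ on
$[t_j,t_{j+1})$. For $i\le j$, \eqref{contr} gives
\[
 \|x_{j+1}-u(t_{j+1};t_i,x_i,w)\|
 \le\int_{t_j}^{t_{j+1}}\rho+\|x_j-u(t_j;t_i,x_i,w)\|
 \le\int_{t_i}^{t_{j+1}}\rho .
\]

At a countable limit ordinal $\lambda$, put $t_\lambda:=\sup_{j<\lambda}t_j$. On
$[t_0,t_\lambda)$ the function $w$ consists of countably many measurable pieces
and is bounded by $\phi$, so it is integrable. By \eqref{nodes} and the
continuity of mild solutions,
\[
 \limsup_{j\uparrow\lambda}\|x_j-u(t_\lambda;t_i,x_i,w)\|
 \le\int_{t_i}^{t_\lambda}\rho\qquad\text{for all }i<\lambda .
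\]
The right-hand side tends to $0$ as $i\uparrow\lambda$. Thus $(x_j)_{j<\lambda}$
is Cauchy, and its limit $x_\lambda$ satisfies \eqref{nodes}. Since $H$ is closed
from the left, $(t_\lambda,x_\lambda)\in H$.

The intervals $[t_j,t_{j+1})$ are disjoint and each contains a rational number.
Hence the recursion stops at a countable ordinal.
\end{proof}

\begin{lemma}[Selections through a given point]\label{selection}
For every $(t_0,x_0)\in G$ there is a bounded right-continuous selection $p$ on
$[t_0,a]$ with $p(t_0)=x_0$.
\end{lemma}

\begin{proof}
We may assume $t_0<a$. For $t_0<b\le a$, apply Lemma~\ref{chain} with $H=G$,
$\phi=0$ and $\rho=\gamma$. The steps exist by Lemma~\ref{majorant}(b), and
\eqref{nodes} yields
\[
 d(x_0,K(b))\le\|x_0-S(b-t_0)x_0\|+\int_{t_0}^b\gamma .
\]
Thus $d(x_0,K(\cdot))<M$ on $[t_0,a]$ for some constant $M$. Since the initial
pair was arbitrary, we also obtain
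\begin{equation}\label{lsc}
 \lim_{r\downarrow t}d(y,K(r))=0\qquad\text{for all }(t,y)\in G\text{ with }t<a .
\end{equation}

Starting from $q_0\equiv x_0$, we construct right-continuous maps
$q_n:[t_0,a]\to X$ with
\[
 q_n(t_0)=x_0,\qquad d(q_n(t),K(t))<2^{-n}M\ \text{ for all }t,\qquad
 \|q_{n+1}-q_n\|_\infty\le2^{-n}M .
\]
Their uniform limit is the required selection, because each $K(t)$ is closed.

Given $q_n$, choose for each $t$ a point $y_t\in K(t)$ with
$\|y_t-q_n(t)\|<2^{-n}M$, taking $y_{t_0}=x_0$. By \eqref{lsc} and right
continuity, there is an interval $I_t=[t,t+h_t)$ such that
\[
 \|y_t-q_n(r)\|<2^{-n}M,\qquad d(y_t,K(r))<2^{-n-1}M
 \qquad\text{for all }r\in I_t\cap J .
\]
By Lemma~\ref{lindelof}, a sequence of these intervals, beginning with $I_{t_0}$,
covers $[t_0,a]$. Put $q_{n+1}(r):=y_t$, where $I_t$ is the first interval in the
sequence that contains $r$. Points slightly to the right of $r$ still lie in
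$I_t$ and still avoid its finitely many predecessors. Hence $q_{n+1}$ is
right-continuous.
\end{proof}

\section{Approximate solutions}\label{s:approx}

Fix $(t_0,x_0)\in G$ with $t_0<a$. The hypotheses persist under restriction to
$[t_0,a]$ and translation of time, so we take $t_0=0$. Let $\Sigma$ be the set of
bounded right-continuous selections on $J$. By (H2) and (H3), $f_p$ is Bochner
integrable for $p\in\Sigma$. For each $(s,x)\in G$, some $p\in\Sigma$ satisfies
$p(s)=x$: use the selection of Lemma~\ref{selection} through $(0,x_0)$ on
$[0,s)$, and the one through $(s,x)$ on $[s,a]$.

\begin{lemma}[Countably many selections suffice]\label{family}
There are a countable set $\cP\subset\Sigma$ and a closed set $Y\subset\DA$
containing $x_0$ such that, for all $y\in Y$ and $0\le s\le t\le a$,
\begin{align}
 &d(y,K(t))=\inf_{p\in\cP}\|y-p(t)\|,\label{dist}\\
 &p(t)\in Y\quad\text{and}\quad u(t;s,y,f_p)\in Y
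   \qquad\text{for all }p\in\cP.\label{inv}
\end{align}
\end{lemma}

\begin{proof}
Fix $y\in X$ and a rational $r>0$. If $d(y,K(t))<r$, then some $p\in\Sigma$
satisfies $\|y-p\|<r$ at $t$, hence on a set $[t,t+h_t)\cap J$. By
Lemma~\ref{lindelof}, countably many such $p$ serve all these $t$. The union over
$r$ is a countable set $\cP_y\subset\Sigma$ with
$d(y,K(t))=\inf_{p\in\cP_y}\|y-p(t)\|$ for all $t\in J$.

Let $Q$ be a countable dense subset of $J$ containing $a$. Define countable sets
by $D_0:=\{x_0\}$, $\cP_n:=\bigcup_{y\in D_n}\cP_y$, and
\[
 D_{n+1}:=D_n\cup\bigl\{p(t),\ u(t;s,y,f_p):
   p\in\cP_n,\ y\in D_n,\ s,t\in Q,\ s\le t\bigr\}.
\]
Put $\cP:=\bigcup_n\cP_n$, $D:=\bigcup_nD_n$ and $Y:=\overline D$. Identity
\eqref{dist} holds on $D$, and it extends to $Y$ since both sides are
$1$-Lipschitz in $y$. Right continuity gives $p(J)\subset Y$ for $p\in\cP$.
Finally, let $v=u(\cdot;s,y,f_p)$ with $y\in Y$, $p\in\cP$, and let $t>s$. Choose
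$y_k\to y$ in $D$, and $s_k\to s$, $t_k\to t$ in $Q$ with $s\le s_k\le t_k$. By
\eqref{contr}, the point $u(t_k;s_k,y_k,f_p)\in D$ has distance at most
$\|y_k-v(s_k)\|\to0$ from $v(t_k)$. Hence $v(t)\in Y$.
\end{proof}

\begin{theorem}[Approximate fixed points of the Picard operator]\label{approx}
Let $\gamma$ be given by Lemma~\ref{majorant} for $(0,x_0)$. For every
$\eta\in(0,1]$ there is $p\in\Sigma$ such that
\[
 \|f_p\|\le\gamma\ \text{ a.e.},\qquad \|p-u(\cdot;0,x_0,f_p)\|_\infty\le\eta .
\]
\end{theorem}

\begin{proof}
Take $\cP$ and $Y$ from Lemma~\ref{family}. By (H2) and (F1), there is a null set
$N^*\supset N$ such that, for $s\in[0,a)\setminus N^*$, the map $f(s,\cdot)$ is
continuous and $s$ is a Lebesgue point of $f_q$ for every $q\in\cP$. Put
$\eps:=\eta/(a+2)$ and choose a relatively open $O\subset J$ containing $N^*$
with $2\int_O\gamma\le\eps$. We shall apply Lemma~\ref{chain} with
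\[
 H:=G\cap(J\times Y),\qquad b:=a,\qquad \phi:=\gamma,\qquad
 \rho:=\eps+2\gamma\mathbf 1_O .
\]
Since $\int_0^a\rho\le(a+1)\eps\le1$, condition \eqref{reach} implies
\eqref{region}.

\smallskip\noindent
\emph{Construction of a step.}
Let $(s,x)\in H$ satisfy \eqref{reach}, and put $z:=f(s,x)$. By \eqref{dist},
the values $q(s)$, $q\in\cP$, come arbitrarily close to $x$. Choose $q\in\cP$
with $\|q(s)-x\|<\eps$ and, if $s\notin N^*$, also with $\|f_q(s)-z\|<\eps$. Put
$v:=u(\cdot;s,x,f_q)$. By right continuity of $q$ and Lemma~\ref{majorant}(a),
all $t>s$ close to $s$ satisfy
\begin{equation}\label{local}
 \|q-v\|<\eps\quad\text{and}\quad\|f_q\|\le\gamma\qquad\text{on }[s,t].
\end{equation}
We claim that some of these $t$ also satisfy
\begin{equation}\label{target}
 d(v(t),K(t))<\int_s^t\rho .
\end{equation}
If $s\notin N^*$, then \eqref{contr} gives
\[
 \frac{d(v(t),K(t))}{t-s}\le\frac{d(S_z(t-s)x,K(t))}{t-s}
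   +\frac1{t-s}\int_s^t\|f_q-z\| .
\]
As $t\downarrow s$, the first term on the right has lower limit $0$ by
\eqref{regular}, and the second tends to $\|f_q(s)-z\|<\eps$. This proves the
claim in this case. If $s\in N^*$, take $t$ as in Lemma~\ref{majorant}(b), so
close to $s$ that \eqref{local} holds and $[s,t]\subset O$. Then
\[
 d(v(t),K(t))\le d(S(t-s)x,K(t))+\int_s^t\|f_q\|<2\int_s^t\gamma\le\int_s^t\rho .
\]

Now $v(t)\in Y$ by \eqref{inv}. Hence \eqref{target}, \eqref{dist} and
\eqref{inv} provide $y\in K(t)\cap Y$ with $\|y-v(t)\|<\int_s^t\rho$. We assign
to $(s,x)$ the step formed by $(t,y)$ and $f_q|_{[s,t]}$.

\smallskip\noindent
\emph{Concatenation.}
Let $(t_i,x_i)_{i\le\theta}$ and $w$ be given by Lemma~\ref{chain}, and let
$q_i\in\cP$ be the selection chosen at $(t_i,x_i)$. Put $p:=q_i$ on
$[t_i,t_{i+1})$ and $p(a):=x_\theta$. Then $p$ is a right-continuous selection,
and $f_p=w$, $\|f_p\|\le\gamma$ almost everywhere. Write $u:=u(\cdot;0,x_0,w)$.
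For $t\in[t_i,t_{i+1})$, estimates \eqref{local}, \eqref{contr} and \eqref{nodes}
give
\[
 \|p(t)-u(t)\|\le\|q_i(t)-u(t;t_i,x_i,w)\|+\|x_i-u(t_i)\|
 \le\eps+\int_0^a\rho\le\eta .
\]
At $t=a$ the bound follows from \eqref{nodes} alone. In particular $p$ is
bounded, so $p\in\Sigma$.
\end{proof}

\section{Existence and well-posedness}\label{s:exist}

By Lemma~\ref{meas}, the following theorem contains Corollary~8.9 of \cite{Bo26},
with either form of the exceptional condition. It thus also contains the versions
for bounded tubes, Theorems~8.2, 8.5 and~8.6 there.

\begin{theorem}[Viability and well-posedness]\label{main}
Assume \emph{(H1)--(H4)}, and let $(t_0,x_0)\in G$ with $t_0<a$. Then \eqref{ivp}
has a solution on $[t_0,a]$ under each of the following conditions.
\begin{enumerate}
\item[\emph{(a)}] The set $S(h)B$ is relatively compact whenever $h>0$ and
$B\subset K(J)$ is bounded.
\item[\emph{(b)}] The set $\{u(t;t_0,x_0,w_n):n\ge1\}$ is relatively compact
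whenever $t\in(t_0,a]$ and the functions $w_n\in L^1([t_0,a];X)$ have a common
integrable bound.
\item[\emph{(c)}] The dual $X^*$ is uniformly convex, $S$ is equicontinuous, and
there is $\kappa\in L^1_+(J)$ such that $\beta(f(t,B))\le\kappa(t)\beta(B)$ for
almost every $t$ and all bounded $B\subset K(t)$.
\item[\emph{(d)}] For each $\bar x\in X$ there are $r>0$ and $\omega\in L^1_+(J)$
such that, for almost every $t$ and all $x,y\in K(t)\cap\overline B_r(\bar x)$,
\[
 \|f(t,x)-f(t,y)\|\le\omega(t)\|x-y\| .
\]
\item[\emph{(e)}] The dual $X^*$ is uniformly convex, and \emph{(d)} holds with
its inequality replaced by
\[
 (f(t,x)-f(t,y),x-y)_-\le\omega(t)\|x-y\|^2 .
\]
\end{enumerate}
Under \emph{(d)} or \emph{(e)}, the solution is unique and depends continuously,
in $C([t_0,a];X)$, on $x_0\in K(t_0)$.
\end{theorem}

Again we take $t_0=0$. Call $(p_n,u_n)$ an \emph{approximating sequence} if
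$p_n\in\Sigma$, $u_n$ is a mild solution on $J$ with right-hand side
$w_n:=f_{p_n}$, and, for some $\gamma\in L^1_+(J)$,
\[
 u_n(0)\to x_0,\qquad\|p_n-u_n\|_\infty\to0,\qquad\|w_n\|\le\gamma\ \text{ a.e.}
\]
Theorem~\ref{approx} provides such a sequence, with $u_n(0)=x_0$. In any
approximating sequence, the $u_n$ and $p_n$ are uniformly bounded by
\eqref{contr}. The function
\[
 \delta(t):=\limsup_{n,k\to\infty}\|u_n(t)-u_k(t)\|
 =\limsup_{n,k\to\infty}\|p_n(t)-p_k(t)\|
\]
is therefore bounded and Borel measurable. Moreover, by \eqref{contr},
\begin{equation}\label{delta}
 \delta(0)=0,\qquad\delta(t)\le\delta(s)+2\int_s^t\gamma\quad\text{for }s\le t .
\end{equation}

\begin{lemma}[Passage to the limit]\label{limit}
If $\delta$ vanishes on a dense subset of $J$, then $(u_n)$ converges uniformly
to a solution of \eqref{ivp}.
\end{lemma}

\begin{proof}
By \eqref{delta}, $\delta=0$ on $J$. For each $t$, the sequences $u_n(t)$ and
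$p_n(t)$ thus have a common limit $v(t)$, which lies in the closed set $K(t)$. By
(H2), $w_n\to f_v$ almost everywhere, hence in $L^1(J;X)$ by dominated
convergence. Now \eqref{contr} shows that $u_n\to u(\cdot;0,x_0,f_v)$ uniformly.
Therefore $v=u(\cdot;0,x_0,f_v)$.
\end{proof}

\subsection{The compact cases}

\begin{proof}[Proof of Theorem~\ref{main} under \emph{(a)} or \emph{(b)}]
Take an approximating sequence with $u_n(0)=x_0$. For $0<h\le t$,
\[
 \|u_n(t)-S(h)p_n(t-h)\|\le\|u_n-p_n\|_\infty+\int_{t-h}^t\gamma .
\]
Under (a), this gives $\beta(\{u_n(t)\}_n)\le\int_{t-h}^t\gamma$ for all such $h$,
so $\{u_n(t)\}_n$ is relatively compact. Under (b), the same holds by assumption.
A diagonal subsequence converges at all rational times, and Lemma~\ref{limit}
applies to it.
\end{proof}

\subsection{The measure-of-noncompactness case}

We use the weak form of the Arzel\`a--Ascoli theorem: \emph{a uniformly bounded
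equicontinuous sequence of maps from $J$ into a reflexive space has a subsequence
that converges weakly at every point, and the limit is norm continuous.} Indeed,
a diagonal subsequence converges weakly at the rational times. By equicontinuity
it is weakly Cauchy, hence weakly convergent, at all times. The limit is
continuous because the norm is weakly lower semicontinuous.

\begin{proof}[Proof of Theorem~\ref{main} under \emph{(c)}]
Take an approximating sequence with $u_n(0)=x_0$. The estimate
\[
 \|u_n(t)-S(t-s)u_n(s)\|\le\int_s^t\gamma\qquad(s\le t)
\]
shows that $(u_n)$ is equicontinuous. At $0$, use it with $s=0$. At $t_*>0$, fix
$s<t_*$ close to $t_*$ and use the equicontinuity of $S$ at $t_*-s$.

Apply the weak Arzel\`a--Ascoli theorem to the primitives of the $w_n$. After
passing to a subsequence, $\int_0^tw_n$ converges weakly for every $t$.
Consequently,
\begin{equation}\label{weak}
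 \lim_{n,k\to\infty}\int_0^t\langle w_n-w_k,\xi\rangle=0\qquad\text{for all }t\in J
\end{equation}
for step functions $\xi:J\to X^*$, and then for continuous $\xi$ by uniform
approximation. From now on $\delta$ refers to this subsequence. If $r>\delta(s)$,
all but finitely many $p_n(s)$ lie in one ball of radius $r$. Hence
\begin{equation}\label{betaw}
 \beta(\{w_n(s)\}_n)\le\kappa(s)\,\beta(\{p_n(s)\}_n)\le\kappa(s)\delta(s)
 \qquad\text{for a.e. }s .
\end{equation}

Fix $t$, and choose $n_j,k_j\to\infty$ with
$\|u_{n_j}(t)-u_{k_j}(t)\|\to\delta(t)$. Put
\[
 g_j:=w_{n_j}-w_{k_j},\qquad\xi_j:=\cF(u_{n_j}-u_{k_j}).
\]
The maps $\xi_j:J\to X^*$ are uniformly bounded and equicontinuous. We may
therefore assume that $\xi_j(s)\rightharpoonup\xi(s)$ for all $s$, with $\xi$
continuous. Since $\|\xi(s)\|\le\limsup_j\|\xi_j(s)\|\le\delta(s)$, we have
$\limsup_j\|\xi_j(s)-\xi(s)\|\le2\delta(s)$.

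Let $s$ satisfy \eqref{betaw} and let $r>2\kappa(s)\delta(s)$. Then finitely many
balls of radius $r$ cover $\{g_j(s)\}_j$, and $\xi_j(s)-\xi(s)$ tends to $0$ at
each of their centres. Thus
$\limsup_j\langle g_j(s),\xi_j(s)-\xi(s)\rangle\le2r\delta(s)$, and letting $r$
decrease gives the bound $4\kappa(s)\delta(s)^2$. These pairings are dominated by
a constant multiple of $\gamma$. By \eqref{square}, \eqref{weak} and Fatou's
lemma,
\[
 \delta(t)^2\le2\limsup_j\int_0^t\langle g_j,\xi_j\rangle
 =2\limsup_j\int_0^t\langle g_j,\xi_j-\xi\rangle\le8\int_0^t\kappa\,\delta^2 .
\]
As $t$ was arbitrary, Gronwall's lemma gives $\delta=0$, and Lemma~\ref{limit}
applies.
\end{proof}

\subsection{The Lipschitz and one-sided Lipschitz cases}

\begin{proof}[Proof of Theorem~\ref{main} under \emph{(d)} or \emph{(e)}]
We show that \emph{every} approximating sequence converges uniformly to a
solution. Let $\tau:=\sup\{t\in J:\delta=0\text{ on }[0,t]\}$. By \eqref{delta},
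$\delta(\tau)=0$, so $u_n(\tau)$ converges to some $\bar x\in\DA$. Suppose that
$\tau<a$, and take $r$ and $\omega$ for $\bar x$. For $t\ge\tau$,
\[
 \|p_n(t)-\bar x\|\le\|p_n-u_n\|_\infty+\|u_n(\tau)-\bar x\|
   +\|S(t-\tau)\bar x-\bar x\|+\int_\tau^t\gamma .
\]
Hence there is $b\in(\tau,a]$ such that
$p_n([\tau,b])\subset\overline B_r(\bar x)$ for all large $n$. It follows that
\[
 \limsup_{n,k\to\infty}\,(w_n-w_k,u_n-u_k)_+\le\omega\,\delta^2
 \qquad\text{a.e. on }[\tau,b].
\]
Under (d), this is a consequence of $(x,y)_+\le\|x\|\,\|y\|$. Under (e), the
semi-inner product is at most
\[
 \omega\|p_n-p_k\|^2+2\gamma\,\|\cF(u_n-u_k)-\cF(p_n-p_k)\|,
\]
and the last norm tends to $0$ by uniform continuity of $\cF$ on bounded sets.
The semi-inner products are dominated by a constant multiple of $\gamma$, so
\eqref{square} and Fatou's lemma give
$\delta(t)^2\le2\int_\tau^t\omega\,\delta^2$ on $[\tau,b]$. By Gronwall's lemma,
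$\delta=0$ on $[\tau,b]$, contrary to the choice of $\tau$. Thus $\tau=a$, and
Lemma~\ref{limit} proves the assertion. In particular, a solution exists.

Now let $v$ be any solution starting at $x_0$, and let $v_n$ be any solutions
with $v_n(0)\to x_0$. By \eqref{contr}, (H2) and Gronwall's lemma,
\[
 1+\|v_n\|_\infty\le
 \Bigl(1+\|v_n(0)-x_0\|+\max_{t\in J}\|S(t)x_0\|\Bigr)\exp\int_0^ac .
\]
So $f_v$ and all $f_{v_n}$ are bounded by one multiple of $c$. The sequence
$v_1,v,v_2,v,\dots$, with each term serving as both $p_n$ and $u_n$, is therefore
an approximating sequence. It converges uniformly, which means that $v_n\to v$ in
$C(J;X)$. Taking all $v_n$ equal to a second solution starting at $x_0$ gives
uniqueness, and the general case gives continuous dependence.
\end{proof}

\end{document}
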